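\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\x}{\mathbf x}\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}\newcommand{\s}{\mathbf s}
\newcommand{\bb}{\mathbf b}
\newcommand{\X}{\mathbf X}\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}\newcommand{\bS}{\mathbf S}
\newcommand{\E}{\mathbb E}
\newcommand{\cst}{C_{\mathrm{auth}}}
\newcommand{\cdet}{C_{\mathrm{det}}}
\newcommand{\comn}{C_{\mathrm{omn}}}
\newcommand{\cs}{C_{s_0}}

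\begin{document}
\title{Simulatability and the Authentication Capacity\\ Against a Myopic Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study keyless authentication over an arbitrarily varying channel whose state is chosen after a noisy, non-causal look at the codeword. The best available characterization asserts that the capacity with stochastic codes is either zero or the no-adversary capacity. We show that this dichotomy is false, even when the adversary sees far less than the receiver. Its underlying condition, distribution overwritability, does still decide positivity.

We then identify a different multi-letter condition, simulatability, that governs authentication at full rate. For a sufficiently myopic adversary, the no-adversary capacity is achievable if and only if the channel is not simulatable, and deterministic codes then suffice.

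The same condition characterizes the deterministic capacity, for which even positivity was open. This capacity equals the no-adversary capacity if the channel is not simulatable and the adversary's channel is not more capable than the receiver's. Otherwise it equals the capacity against an omniscient adversary. The formula holds for every finite channel if the error must be $O(1/n)$, and outside a set of channels of measure zero if the error need only vanish.
\end{abstract}

\section{Introduction}
In keyless authentication, a receiver must decode correctly when nobody interferes and must not accept a false message when somebody does. We consider an adversary who observes the whole codeword through a memoryless channel $U$ and then selects the states of an arbitrarily varying channel $W$. We ask when authentication against such a \emph{myopic} adversary costs no rate, and when it needs a random encoder.

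\subsection*{Related Work}
For an adversary who observes nothing, Kosut and Kliewer~\cite{KK} showed that the capacity is zero if $W$ is overwritable and equals the no-adversary capacity $\cs$ otherwise. Bakshi and Kosut~\cite[Thm.~1]{BK} state the same dichotomy for myopic adversaries and stochastic codes. Building on it, the main theorem of Bakshi, Beemer, Kosut, Graves, Kliewer and Yu~\cite[Thm.~VIII.5]{source} states that the capacity is $\cs$ exactly when $W$ is not $U^{\otimes\infty}$-distribution overwritable. For deterministic codes, \cite{source} characterizes positivity when the receiver's channel is degraded with respect to $U$, and solves a binary example. The general deterministic problem is listed as open both there and in the recent work~\cite[Table~I]{causal}.

Several of our ingredients have earlier sources. Simulatability is due to Maurer~\cite{Maurer} and was adapted to substitution attacks in~\cite{GK}. We use a multi-letter version in which the adversary acts through $W$. The limits of non-interactive authentication over a public, tamper-proof link are familiar in other models~\cite{NSS,Jiang}. The advantage of a receiver who can decode more than the adversary is central in~\cite{DJL}. Our sparse random subcodes follow the constructions of non-malleable and tamper-detection codes in~\cite{CG,JW}, and their analysis is close in spirit to the codebook lemma of~\cite{CN}.

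\subsection*{Our Contributions}
We first give a channel with authentication capacity $1$ and arbitrarily large $\cs$ (Theorem~\ref{thm:counter}). This contradicts \cite[Thm.~1]{BK} and \cite[Thms.~IV.4 and VIII.5]{source}. We locate the faulty step, and we give a direct proof of the positivity criterion of~\cite{source}, whose original proof used that step.

Our main result, Theorem~\ref{thm:main}, replaces the criterion for full rate. Overwritability lets the adversary imitate a word fixed in advance. \emph{Simulatability} asks only that it imitate some word that it can name, with the correct distribution, and this word may depend on its observation. On a simulatable channel, every authentication code reveals its message to the adversary. On any other channel, an arbitrarily small advantage of the receiver can be turned into authentication at rate $\cs$. For sufficiently myopic adversaries these two statements give an exact criterion (Corollary~\ref{co:iff}).

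Finally, Theorem~\ref{thm:det} shows that the deterministic capacity is either $\cs$ or the omniscient capacity $\comn$, and says which. Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering
\caption{Capacity by channel regime. The entry marked $\dagger$ requires error $O(1/n)$ for a set of channels of measure zero.}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Channel & $U$ compared with the receiver's channel $V$ & Stochastic & Deterministic\\
\hline
Simulatable & any & $\le\max_P\min\{I(P,V),I(P,U)\}$ & $\comn$\\
Not simulatable & not more capable & $\cs$ & $\cs$\\
Not simulatable & more capable, not less noisy & $\cs$ & $\comn^{\ \dagger}$\\
Not simulatable & less noisy & positive, value open & $\comn$\\
\hline
\end{tabular}
\end{table}

\subsection*{Organization}
Section~\ref{sec:pre} fixes the model. Section~\ref{sec:counter} contains the counterexample, and Section~\ref{sec:pos} treats positivity. Section~\ref{sec:sim} proves the main theorem, which Section~\ref{sec:ex} illustrates. Section~\ref{sec:det} treats deterministic codes, and Section~\ref{sec:con} concludes. Technical lemmas are proved in the appendices.

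\section{Preliminaries}\label{sec:pre}
Notation: All alphabets are finite, words are bold, and $[N]=\{1,\dots,N\}$. Logarithms are binary unless stated otherwise, $H_2$ is the binary entropy function, and $\mathbb V$ is total variation distance. We write $I(P,V)$ for the mutual information across a channel $V$ with input law $P$, and $PV$ for the output law. A channel and its memoryless extensions share one symbol.

\subsection{Channel model}
The main channel is $W(y|x,s)$. It has a no-adversary state $s_0$, and we put
\[
V(y|x)=W(y|x,s_0),\qquad \cs=\max_P I(P,V).
\]
The adversary knows the code, observes $\Z\sim U(\cdot|\X)$, and draws $\bS$ from a \emph{strategy} $J(\s|\z)$. Given $(\X,\Z,\bS)$, the output $\Y$ has law $W(\cdot|\X,\bS)$.

\subsection{Authentication Codes, Error Probability, and Capacities}
An $(N,n)$ code consists of a possibly stochastic encoder from $[N]$ to $\cX^n$ and a decoder $\phi:\cY^n\to[N]\cup\{0\}$, where $0$ means rejection. With $M$ the message, its two errors are
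\[
e_0=\Pr[\phi(\Y)\ne M]\ \text{ with no adversary},\qquad
e_1=\sup_J\Pr[\phi(\Y)\notin\{M,0\}].
\]
We call the second event a \emph{forgery}. Average errors take $M$ uniform, and maximal errors take the worst fixed message. The error probability used in~\cite{source} lies between $\max\{e_0,e_1\}$ and $e_0+e_1$, so it defines the same capacities.

A rate is achievable if codes of that rate have $e_0,e_1\to0$. Following~\cite{source}, $\cst$ refers to stochastic codes and maximal errors, and $\cdet$ to deterministic codes and average errors. Our converses for $\cst$ hold for average errors too. Let $\comn$ be the capacity for deterministic codes and maximal errors when $U$ is the identity. Then $\cst$ and $\cdet$ both lie in $[\comn,\cs]$.

\subsection{Comparison of channels}
The channel $U$ is \emph{more capable} than $V$ if $I(P,U)\ge I(P,V)$ for all $P$. It is \emph{less noisy} than $V$ if $I(T;Z)\ge I(T;Y)$ for every joint law of $(T,X)$, where $Z$ and $Y$ are the outputs of $U$ and $V$ on input $X$. The second property implies the first, and both pass to memoryless extensions~\cite{KM,SR}. We call the adversary \emph{sufficiently myopic} if
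\[
\max_P\min\{I(P,V),I(P,U)\}<\cs .
\]
This holds, for instance, if $U$ has smaller Shannon capacity than $V$.

\section{Failure of the Capacity Dichotomy}\label{sec:counter}
\begin{thm}\label{thm:counter}
For every integer $r\ge1$ there is a channel with $\cst=\cdet=1$ and $\cs=1+r$.
\end{thm}
\begin{proof}
Let $\cX=\cY=\{0,1\}\times\{0,1\}^r$. On input $(a,b)$ the adversary observes $a$. State $s_0$ delivers $(a,b)$, and state $b'\in\{0,1\}^r$ delivers $(a,b')$. Then $\cs=1+r$, and using only the first component achieves rate $1$ without error.

Consider any $(N,n)$ code with uniform message and codeword $(\mathbf A,\mathbf B)$. The adversary draws $(M',\mathbf B')$ from the conditional law of $(M,\mathbf B)$ given $\mathbf A$, and uses the states $\mathbf B'$. The pair $(M',\Y)$ is distributed as an undisturbed message and output, so $\Pr[\phi(\Y)=M']=1-e_0$. Also
\[
\Pr[M'=M]\le\sum_{\mathbf a}\max_m\Pr[M=m,\mathbf A=\mathbf a]\le 2^n/N .
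\]
Hence $e_0+e_1\ge1-2^n/N$, which excludes all rates above $1$.
\end{proof}

\begin{remark}
The scheme of~\cite{BK,source} sends a payload followed by a short tag. The tag is secure against each false candidate fixed in advance. The proof of \cite[Lemma~IV.3]{source} drops the conditioning on the candidate decoded from the payload. This step is invalid, because a non-causal adversary sees the tag first and can then choose a candidate that matches it.
\end{remark}

\section{Distribution Overwritability and Positivity}\label{sec:pos}
For a law $P$ on $\cX^k$ and a strategy $J$, write
\[
Q_{P,J}(\y)=\sum_{\x,\z,\s}P(\x)U(\z|\x)J(\s|\z)W(\y|\x,\s).
\]
\begin{definition}[\cite{source}]
The channel is \emph{$U^{\otimes\infty}$-distribution overwritable} if the following holds for every $k$, every $\bb\in\cX^k$, and every class of laws on $\cX^k$ of the form $\{P:PU=P_0U\}$: a single strategy $J$ satisfies $Q_{P,J}=V(\cdot|\bb)$ for all $P$ in the class. The channel is \emph{$I$-overwritable} if $V(\cdot|b)\in\mathrm{conv}\{W(\cdot|a,s):s\in\cS\}$ for all $a,b\in\cX$.
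\end{definition}

We need three lemmas, proved in Appendix~\ref{app:pos}. The first gives a tail bound that holds even when the adversary coordinates its attacks on different blocks.

\begin{lem}\label{lem:prod}
Let the input consist of $t$ independent blocks. For block $i$ the adversary chooses a state word and a symbol $G_i$ from a finite set. Let $f_i$ take values in $[0,1]$, and suppose that $\E f_i(G_i,\Y_i)\le\beta$ whenever these choices depend only on $\Z_i$. Then, for every joint strategy and every $\gamma>0$,
\[
\Pr\Big[\sum_i f_i(G_i,\Y_i)\ge t(\beta+\gamma)\Big]\le e^{-2\gamma^2t}.
\]
\end{lem}

\begin{lem}\label{lem:concat}
Suppose that a $(K,k)$ code has maximal errors at most $\epsilon\in(0,1/10]$. Then every rate below $((1-4\epsilon)\log K-H_2(4\epsilon))/k$ is achievable with exponentially small maximal errors. The new codes are deterministic if the given one is.
\end{lem}

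\begin{lem}\label{lem:mix}
Let $P_1,\dots,P_r$ be laws on $\cX^k$ with $P_1U=\dots=P_rU$. Suppose that no $J$ satisfies $Q_{P_j,J}=V(\cdot|\bb)$ for all $j$. Then, for large $t$, no strategy turns the input law $\frac1r\sum_jP_j^{\otimes t}$ into the output law $V(\cdot|\bb)^{\otimes t}$.
\end{lem}

The next theorem consists of two criteria stated in~\cite{source}. Our proof does not use the dichotomy.

\begin{thm}\label{thm:pos}
We have $\cst>0$ if and only if the channel is not $U^{\otimes\infty}$-distribution overwritable. We have $\comn>0$ if and only if it is not $I$-overwritable.
\end{thm}
\begin{proof}
Suppose that distribution overwritability fails for some class. The class is a polytope and $Q_{P,J}$ is linear in $P$, so Lemma~\ref{lem:mix} applies to its vertices. We obtain a law $P$ and a word $\bb$ such that $V(\cdot|\bb)$ lies outside the compact convex set $\{Q_{P,J}\}_J$. By separation there are $\beta$, $\gamma>0$ and a $[0,1]$-valued function $f$ whose mean is $\beta+2\gamma$ under $V(\cdot|\bb)$ and at most $\beta$ under every $Q_{P,J}$.

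Let segment $\mathsf A$ consist of $t$ independent blocks of law $P$, and segment $\mathsf B$ of $t$ copies of $\bb$. A received segment \emph{passes} if the average of $f$ over its blocks is at least $\beta+\gamma$. Encode two messages as $\mathsf{AB}$ and $\mathsf{BA}$. If exactly one segment passes, the decoder takes it to be $\mathsf B$; otherwise it rejects. A forgery requires $\mathsf A$ to pass. By Lemma~\ref{lem:prod} and Hoeffding's inequality, both maximal errors are at most $2e^{-2\gamma^2t}$. For large $t$, Lemma~\ref{lem:concat} gives $\cst>0$.

If $I$-overwritability fails, the same argument applies with $U$ the identity and $P$ a point mass. It gives $\comn>0$.

Conversely, assume distribution overwritability. Given a code with uniform message, the adversary draws an independent message $M'$ and codeword $\X'$. It overwrites the law of $\X$ with target $\bb=\X'$. Then $\phi(\Y)=M'$ with probability $1-e_0$, so $e_0+e_1\ge1-1/N$. Under $I$-overwritability an omniscient adversary can do the same, letter by letter.
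\end{proof}

\section{Simulatability and Authentication at Full Rate}\label{sec:sim}
\begin{definition}[Simulatability]\label{def:sim}
The channel $(W,U)$ is \emph{simulatable} if, for every $k$ and every law $P$ on $\cX^k$, there is a conditional law $J(\s,\x'|\z)$ such that
\begin{equation}\label{eq:sim}
\sum_{\x,\z,\s}P(\x)U(\z|\x)J(\s,\x'|\z)W(\y|\x,\s)=P(\x')V(\y|\x')
\qquad\text{for all }\x',\y .
\end{equation}
\end{definition}
For given $k$ and $P$, this is a linear feasibility problem. Distribution overwritability implies simulatability, with $\X'$ independent of $\Z$. The converse fails: the channel of Theorem~\ref{thm:counter} is simulatable, by the attack in its proof.

\begin{thm}\label{thm:main}\mbox{}
\begin{enumerate}[(i)]
\item If the channel is simulatable, then $\cst$ and $\cdet$ are at most $\max_P\min\{I(P,V),I(P,U)\}$.
\item If it is not simulatable and $U$ is not less noisy than $V$, then $\cst=\cs$.
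\item If it is not simulatable and $U$ is not more capable than $V$, then $\cdet=\cs$.
\end{enumerate}
In (ii) and (iii), every rate below $\cs$ is achievable with exponentially small errors.
\end{thm}

For a sufficiently myopic adversary, a capacity-achieving $P$ has $I(P,U)<I(P,V)$. Thus $U$ is neither more capable nor less noisy, and we obtain an exact criterion.

\begin{co}\label{co:iff}
Against a sufficiently myopic adversary, the following are equivalent: $\cst=\cs$; $\cdet=\cs$; the channel is not simulatable.
\end{co}

\subsection{The converse}
\begin{lem}\label{lem:reveal}
On a simulatable channel, for every code with uniform message, the adversary can form an estimate $M'$ from $\Z$ with $\Pr[M'=M]\ge1-e_0-e_1$.
\end{lem}
\begin{proof}
Apply \eqref{eq:sim} to the law of the codeword. Draw $M'$ from the conditional law of the message given that the codeword is $\X'$. Then $(M',\Y)$ has the no-adversary law of the message and output, so $\phi(\Y)=M'$ with probability $1-e_0$. If this happens and $M'\ne M$, a forgery has occurred.
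\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:reveal}, codes with vanishing errors can be decoded over both $V$ and $U$. Let $\bar P$ be the average of the one-letter marginals of the codeword. Fano's inequality and concavity of mutual information give
$(1-o(1))\log N\le1+n\min\{I(\bar P,V),I(\bar P,U)\}$.
\end{proof}

\subsection{Codes with unpredictable output}
The \emph{prediction probability} of a code with uniform message is
\[
\omega=\sup\Pr[\phi(\Y)=G].
\]
Here the adversary chooses both $\bS$ and a guess $G\in[N]$ from $\Z$. A small $\omega$ does not exclude forgery. It means that the adversary cannot name the accepted message, even while tampering. We first construct codes with small $\omega$, and then remove the forgeries by passing to a subcode.

The following lemma is standard wiretap coding.

\begin{lem}\label{lem:wire}
Suppose that $U$ is not less noisy than $V$. There is $c>0$ such that, for all large $\ell$ and all $A\le2^{c\ell}$, there are $B$ and an encoder from $[A]\times[B]$ to $\cX^\ell$ with the following properties for uniform $(a,r)$:
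\begin{enumerate}[(a)]
\item the pair $(a,r)$ can be decoded over $V$ with error at most $2^{-c\ell}$;
\item $\mathbb V(P_{a,\Z},P_a\times Q)\le2^{-c\ell}$ for some law $Q$.
\end{enumerate}
If $U$ is not more capable than $V$, the encoder can be deterministic.
\end{lem}
\begin{proof}
Choose $(T,X)$ and rates with $I(T;Z)<R'<R''<I(T;Y)$. Take $T=X$ if $U$ is not more capable. Let $B=\lceil2^{\ell R'}\rceil$ and $c<R''-R'$. Draw $AB$ codewords i.i.d.\ from $P_T^{\otimes\ell}$, and send the selected one through $P_{X|T}$. The expected decoding error is exponentially small by the random coding bound~\cite{Gallager}, since $AB\le2^{\ell R''}$. The expected distance in (b), with $Q=P_Z^{\otimes\ell}$, is exponentially small by the soft covering theorem~\cite{Hayashi}, since $R'>I(T;Z)$. Fix a codebook for which the sum of the two is at most its expectation, and decrease $c$ if necessary.
\end{proof}

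\begin{lem}\label{lem:unpred}
Under the hypotheses of Theorem~\ref{thm:main}(ii), there are codes of every large length $n$ with average error $e_0$ and prediction probability $\omega$ both $2^{-\Omega(n)}$. Under the hypotheses of (iii), these codes can be deterministic.
\end{lem}
\begin{proof}
Choose $k$ and $P$ for which \eqref{eq:sim} has no solution. Its left sides form a compact convex set. Hence some $f:\cX^k\times\cY^k\to[0,1]$ satisfies
\[
\beta:=\sum_\z\max_{\s,\x'}\sum_{\x,\y}P(\x)U(\z|\x)W(\y|\x,\s)f(\x',\y)
<\sum_{\x,\y}P(\x)V(\y|\x)f(\x,\y)=:\beta+2\gamma .
\]
Both sides are continuous in $P$, so we may take $P$ rational. Then $P$ is the law of $\xi(a)$ for some $q\ge2$, some map $\xi:[q]\to\cX^k$, and uniform $a\in[q]$.

Let $\ell=\lfloor n/2\rfloor$. Let $t=\lfloor c'n\rfloor$, with $c'>0$ so small that $kt\le n-\ell$ and $q^t\le2^{c\ell}$. The message is $(\mathbf a,r)\in[q]^t\times[B]$. The first phase sends its encoding from Lemma~\ref{lem:wire}. The second phase sends the blocks $\xi(a_1),\dots,\xi(a_t)$, followed by constant padding. The decoder obtains $(\hat{\mathbf a},\hat r)$ from the first phase. It accepts this pair if and only if the second-phase output blocks satisfy
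\begin{equation}\label{eq:test}
\sum_{i=1}^t f(\xi(\hat a_i),\Y_i)\ge t(\beta+\gamma).
\end{equation}
Property (a) and Hoeffding's inequality give $e_0\le2^{-c\ell}+e^{-2\gamma^2t}$.

Now fix a strategy with guess $(\mathbf a',r')$. If the decoder outputs this guess, then \eqref{eq:test} holds with $\mathbf a'$ in place of $\hat{\mathbf a}$. The latter event does not involve the receiver's first-phase output. Its probability is the mean of a $[0,1]$-valued function of $\mathbf a$ and the adversary's first-phase observation. By (b), this mean changes by at most $2^{-c\ell}$ if that observation is made independent of $\mathbf a$.

After this change, the observation is private randomness of the adversary, and the blocks $\xi(a_i)$ are i.i.d.\ with law $P$. Lemma~\ref{lem:prod}, with $G_i=\xi(a_i')$, gives $\omega\le2^{-c\ell}+e^{-2\gamma^2t}$.
\end{proof}

\subsection{Achievability}
The subcode will be selected with the following bound, proved in Appendix~\ref{app:quad}.

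\begin{lem}\label{lem:quad}
Let $A$ be a nonnegative square matrix with zero diagonal and sum of entries at most $\sigma$. Suppose that, for each $m$, the sum of row $m$ plus the sum of column $m$ is at most $d$. For i.i.d.\ Bernoulli$(\rho)$ variables $\chi_m$ and any $\tau>0$,
\[
\Pr\Big[\sum_{m,m'}A(m,m')\chi_m\chi_{m'}>8\rho^2\sigma+3d\tau\Big]\le2e^{-\tau}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Fix $0<R<\cs$, and $\eta>0$ with $R<(1-\eta)\cs$.

\emph{Base code:} Use the first $\lfloor\eta n\rfloor$ letters for a code from Lemma~\ref{lem:unpred}, with message $h\in[H]$. Use the remaining letters for a deterministic code for $V$ with $\lceil2^{nR}\rceil$ messages $w$ and exponentially small maximal error. Let $\Psi(\y)$ be the decoded pair, or $0$ if the first decoder rejects. For fixed $w$ and uniform $h$, put
\begin{align*}
p_w(h,\z)&=\frac1H\sum_\x P(\x|h,w)U(\z|\x),\\
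p_w(h,\z,m'|\s)&=\frac1H\sum_\x P(\x|h,w)U(\z|\x)W(\Psi^{-1}(m')|\x,\s),
\end{align*}
where $m'$ ranges over message pairs. Given $w$, the observation of the second part is independent of the first part. Hence there is $\epsilon=2^{-\Theta(n)}$ such that, for every $w$, the no-adversary error is at most $\epsilon$ and
\begin{equation}\label{eq:col}
\sum_\z\max_{\s,m'}\sum_hp_w(h,\z,m'|\s)\le\epsilon .
\end{equation}
An adversary who guesses $h$ correctly and does not interfere predicts $\Psi$, unless decoding fails. Therefore
\begin{equation}\label{eq:row}
\sum_\z\max_hp_w(h,\z)\le2\epsilon .
\end{equation}
In particular $H\ge1/(2\epsilon)$. Let $d_w(\z)$ be the sum of the terms indexed by $\z$ in \eqref{eq:col} and \eqref{eq:row}, so that $\sum_\z d_w(\z)\le3\epsilon$.

\emph{Subcode:} Form $\cC$ by keeping each pair $(h,w)$ independently with probability $\rho=\sqrt\epsilon$. Let $\cC_w=\{h:(h,w)\in\cC\}$. For each triple $(w,\z,\s)$, apply Lemma~\ref{lem:quad} to the matrix with entries $A((h,w),m')=p_w(h,\z,m'|\s)$ for $m'\ne(h,w)$, and zeros elsewhere. Except with probability $2e^{-\tau}$,
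\begin{equation}\label{eq:sub}
\sum_{h\in\cC_w}\ \sum_{m'\in\cC\setminus\{(h,w)\}}p_w(h,\z,m'|\s)
\le8\rho^2\sum_hp_w(h,\z)+3\tau d_w(\z).
\end{equation}
There are $e^{O(n)}$ triples. So for a suitable $\tau=O(n)$, all these inequalities hold with probability at least $1/2$. The Chernoff bound gives $\Pr[|\cC_w|<\rho H/2]\le e^{-\rho H/8}$, which is doubly exponentially small. We can thus fix $\cC$ satisfying \eqref{eq:sub} for all triples and $|\cC_w|\ge\rho H/2$ for all $w$. The new decoder outputs $\Psi(\y)$ if it lies in $\cC$, and rejects otherwise.

\emph{Errors:} Fix $w$ and let $h$ be uniform on $\cC_w$. This multiplies the probability of each $h$ by at most $2/\rho$, so the no-adversary error is at most $2\sqrt\epsilon$. Average \eqref{eq:sub} over any strategy $J(\s|\z)$ and sum over $\z$. The probability of accepting a wrong pair is at most
\[
\frac2\rho\,(8\rho^2+9\tau\epsilon)=O(n\sqrt\epsilon).
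\]
For (ii), regard $w$ as the message and $h\in\cC_w$ as private randomness. The two bounds then control the maximal errors. For (iii), the base encoder is deterministic, and we take $\cC$ as the message set. Conditioning on $w$ shows that the same bounds control the average errors. In both cases the rate is at least $R$.
\end{proof}

\section{Examples}\label{sec:ex}
\begin{example}[Deterministic observations]
Suppose that $Z=\zeta(X)$. Then simulatability has a single-letter form. It holds if and only if, for every $b\in\cX$, there is a law $J_b$ on $\cS$ with
\[
\sum_sJ_b(s)W(\cdot|a,s)=V(\cdot|b)\qquad\text{whenever }\zeta(a)=\zeta(b).
\]
For sufficiency, draw $\X'$ from the conditional law of $\X$ given $\Z$, and draw the states independently from $J_{X_i'}$. For necessity, let $P$ be uniform on the constant words $a^t$ with $\zeta(a)=\zeta(b)$. Then $\Z$ is constant, so $(\bS,\X')$ is independent of $\X$. Conditioning \eqref{eq:sim} on $\X'=b^t$ gives a strategy that turns $P$ into $V(\cdot|b)^{\otimes t}$. By Lemma~\ref{lem:mix}, a suitable $J_b$ must exist. When $\zeta$ is constant, Theorem~\ref{thm:main} recovers the theorem of~\cite{KK}.
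\end{example}

\begin{example}[Adding a private link]\label{ex:link}
Place an arbitrary channel $(W,U)$ in parallel with a noiseless $r$-bit link that the adversary cannot see but may overwrite. This does not affect simulatability. Indeed, after simulating the original channel, the adversary can draw the link contents conditionally on $\X'$ and write them. In the other direction, keep the link input constant.

For $r\ge1$ the new observation channel is not more capable. By Theorem~\ref{thm:main}, both new capacities equal $\cs+r$ if $(W,U)$ is not simulatable. Otherwise they are at most $\log|\cX|$, however large $r$ is. Thus simulatability has an exact operational meaning for every channel, with no assumption of myopia.
\end{example}

\begin{example}[Graphs]\label{ex:graph}
Let $\cX=\cY=\cZ$ be the vertex set of a graph $G$, and let $U$ and $V$ be the identity. State $v\in\cX$ replaces the input by $v$ if the two are adjacent, and otherwise leaves it unchanged. This channel is simulatable. We claim that
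\[
\cst=\cdet=\comn=\log\Theta(G),
\]
where $\Theta$ is the Shannon capacity of the graph.

An independent set in the $n$th strong power of $G$ is an error-free code if the decoder rejects all other words. Conversely, given a code, call $\x$ \emph{safe} if every word reachable from it decodes to $\phi(\x)$ or $0$. With probability at least $1-e_0-e_1$, the codeword is safe and decodes to $M$. So at least $(1-e_0-e_1)N$ messages have a safe word, and one such word per message gives an independent set. For the pentagon, $\cst=\frac12\log5=\cs/2$ by~\cite{Lovasz}.
\end{example}

\section{Deterministic Capacity}\label{sec:det}
For a law $P$ on $\cX^n$, let $g_U(P)=\sum_\z\max_\x P(\x)U(\z|\x)$ be the best probability of guessing the input from $\Z$. Define $g_V(P)$ in the same way. The next lemma is proved in Appendix~\ref{app:guess}. Part (a) is the usual Fano argument for more capable channels; compare~\cite{Sasoglu}.

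\begin{lem}\label{lem:guess}
Suppose that $g_V(P)\ge1-\epsilon$.
\begin{enumerate}[(a)]
\item If $U$ is more capable than $V$, then $g_U(P)\ge\frac12|\cX|^{-\epsilon n}$.
\item If $U$ is less noisy than $V$, then $g_U(P)\ge(1-\epsilon)^2$.
\item Suppose that all entries of $V$ are at least $v>0$, and that for some $\delta>0$ we have $I(Q,U)\ge(1+\delta)I(Q,V)$ for all laws $Q$ on $\cX$. Then $g_U(P)\ge(1-\epsilon)^K$, where $K=1+1/(\delta v^2)$.
\end{enumerate}
\end{lem}

Let $\cdet^*$ be the deterministic capacity when both average errors must be $O(1/n)$. Call a channel \emph{exceptional} if it is not simulatable, $U$ is more capable than $V$, and the hypotheses of (b) and (c) both fail.

\begin{thm}\label{thm:det}
For every channel,
\[
\cdet^*=\begin{cases}
\cs&\text{if the channel is not simulatable and $U$ is not more capable than $V$,}\\
\comn&\text{otherwise.}
\end{cases}
\]
Moreover, $\cdet=\cdet^*$ for every channel that is not exceptional. For each $U$, the matrices $V$ of exceptional channels have Lebesgue measure zero.
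\end{thm}
\begin{proof}
The first case is Theorem~\ref{thm:main}(iii). By Lemma~\ref{lem:concat}, rates below $\comn$ are always achievable with exponentially small errors. It remains to prove the converse in the second case.

Take deterministic codes with vanishing average errors, and let $g$ be the adversary's best probability of guessing the codeword. We claim that $g$ is bounded away from zero for large $n$. On a simulatable channel, this follows from Lemma~\ref{lem:reveal}. Otherwise $U$ is more capable. Lemma~\ref{lem:guess}(a) then proves the claim if $e_0=O(1/n)$. If the channel is not exceptional, (b) or (c) proves it without this restriction.

Call a message \emph{good} if its no-adversary error is at most $\sqrt{e_0}$. At most a fraction $\sqrt{e_0}$ of the messages are not good. For large $n$ we have $\sqrt{e_0}<1/2$, so good messages have distinct codewords. Let $g_m$ be the probability that the optimal guess is correct when $m$ is sent. Let $a_m$ be the largest forgery probability for $m$ over all fixed state words.

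Whenever its guess is the codeword of a good message $m$, let the adversary play a state word attaining $a_m$. Then
\[
\frac1N\sum_{m\text{ good}}g_ma_m\le e_1,\qquad
\frac1N\sum_{m\text{ good}}g_m\ge g-\sqrt{e_0}.
\]
The terms with $a_m>\sqrt{e_1}$ contribute at most $\sqrt{e_1}$ to the second sum. Hence at least $(g-\sqrt{e_0}-\sqrt{e_1})N$ good messages have $a_m\le\sqrt{e_1}$. Keep these messages and reject all others. The resulting codes have the same asymptotic rate, and vanishing maximal errors against an omniscient adversary. That rate is therefore at most $\comn$.

For the last assertion, let $\mathcal M$ be the set of channels from $\cX$ to $\cY$ than which $U$ is more capable. Mutual information is convex in the channel, so $\mathcal M$ is a convex subset of the affine space of matrices with unit row sums. An interior point can be written as $V=(1-\delta)V'+\delta V_0$, where $0<\delta<1$, $V'\in\mathcal M$, and $V_0$ has uniform rows. Its entries are positive and $I(Q,V)\le(1-\delta)I(Q,U)$, so (c) applies. Exceptional $V$ thus lie on the boundary of a convex set, which has measure zero.
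\end{proof}

If $U$ is not more capable than $V$, then $\cs>0$. Together with Theorem~\ref{thm:pos}, this gives the positivity criterion.

\begin{co}
We have $\cdet^*=0$ if and only if the channel is $I$-overwritable and, in addition, either it is simulatable or $U$ is more capable than $V$. The same holds for $\cdet$ on every channel that is not exceptional.
\end{co}

\begin{example}[Bit flips with an erasure observer]
Let $Y=X\oplus S\oplus N$ with $s_0=0$ and $N\sim\mathrm{Bernoulli}(p)$, where $0<p<1/2$. Let $U$ erase with probability $q>0$. The channel is $I$-overwritable, so $\comn=0$. It is not simulatable. Indeed,
\[
\Pr[Y\ne X']=p+(1-2p)\Pr[X\ne S\oplus X'],
\]
so \eqref{eq:sim} for a uniform bit would let the adversary recover $X$ without error. The erasure channel with parameter $H_2(p)$ is more capable than $V$~\cite{Nair}, so Lemma~\ref{lem:guess}(c) applies when $q<H_2(p)$. Therefore $\cdet=0$ for $q<H_2(p)$, while $\cdet=1-H_2(p)$ for $q>H_2(p)$. The degradedness criterion of~\cite{source} covers only $q\le2p$.
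\end{example}

\begin{example}[Myopia does not remove the need for randomness]
Let $\cX=\{0,1,2\}$. Let $U=V$ replace $0$ and $1$ by an erasure $E$ with probability $1/2$, and never erase $2$. State $(a,y)\in\cX\times\cY$ outputs $y$ if the input is $a$, and $E$ otherwise. The channel is $I$-overwritable. The adversary can force $Y=Z$, so drawing $\X'$ from its posterior shows simulatability. A uniform input on $\{0,1\}$ can be turned into output $2$ with probability at most $3/4$. Hence $\cst>0=\cdet$. Adding a private $2$-bit link as in Example~\ref{ex:link} preserves both conclusions and makes the adversary sufficiently myopic.
\end{example}

\section{Conclusions}\label{sec:con}
Against a myopic adversary, positive rate and full rate are governed by different conditions. Distribution overwritability decides the first. Simulatability decides the second for sufficiently myopic adversaries. Together with the more capable order, it also reduces the deterministic capacity to $\cs$ or $\comn$.

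Several questions are not settled here. Simulatability is a multi-letter condition, and we give no general algorithm to test it. We have not determined $\cst$ for non-simulatable channels with a less noisy adversary. On exceptional channels, our deterministic converse needs error $O(1/n)$. Finally, by Example~\ref{ex:graph}, an explicit formula for $\comn$, or for $\cst$ on simulatable channels, would determine the Shannon capacity of every graph.

\appendices
\section{Proofs of Lemmas~\ref{lem:prod}--\ref{lem:mix}}\label{app:pos}
\begin{proof}[Proof of Lemma~\ref{lem:prod}]
For $\lambda>0$ we have $e^{\lambda f}\le1+(e^\lambda-1)f$ on $[0,1]$. Given all observations and the adversary's choices, the output blocks are independent. Maximizing each factor separately, with $P_i$ the law of block $i$, gives
\begin{align*}
\E e^{\lambda\sum_if_i}
&\le\prod_i\sum_{\z}\max_{\s,g}\sum_{\x,\y}P_i(\x)U(\z|\x)W(\y|\x,\s)\big(1+(e^\lambda-1)f_i(g,\y)\big)\\
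&\le\big(1+(e^\lambda-1)\beta\big)^t\le e^{t(\lambda\beta+\lambda^2/8)}.
\end{align*}
The last step is Hoeffding's lemma, as we may assume $\beta\le1$. Apply Markov's inequality with $\lambda=4\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:concat}]
Greedy selection gives an outer code in $[K]^L$ with distance greater than $4\epsilon L$ and at least $K^{(1-4\epsilon)L}2^{-LH_2(4\epsilon)}$ words. Encode its symbols independently with the given code. The receiver decodes each block. It accepts the outer word within distance $2\epsilon L$ of the result, if there is one. A no-adversary error requires more than $2\epsilon L$ inner errors.

A falsely accepted word differs from the true one in more than $4\epsilon L$ places. It agrees with the inner decisions in all but $2\epsilon L$ places. So a forgery requires more than $2\epsilon L$ inner forgeries. For each fixed message, Hoeffding's inequality and Lemma~\ref{lem:prod} bound the two probabilities by $e^{-2\epsilon^2L}$.
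\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
By compactness there is $\mu>0$ such that every $J$ has an index $j$ with $\|Q_{P_j,J}-V(\cdot|\bb)\|_\infty\ge3\mu$. Generate the input by drawing a uniform $\theta\in[r]$ and then $t$ independent blocks of law $P_\theta$. The observation law does not depend on $\theta$. Hence $(\Z,\bS)$ is independent of $\theta$ under every strategy.

Let $\hat J$ be the empirical conditional law of the state blocks given the observation blocks, defined arbitrarily on absent blocks. Given $(\theta,\Z,\bS)$, the output blocks are independent, and block $i$ has law $\sum_\x P_\theta(\x|\Z_i)W(\cdot|\x,\bS_i)$. The type of the observation blocks converges in probability to $P_1U$. By Chebyshev's inequality, the output type is therefore within $\mu$ of $Q_{P_\theta,\hat J}$ with probability $1-o(1)$, uniformly over strategies.

Since $\theta$ is independent of $\hat J$, the output type is at distance at least $2\mu$ from $V(\cdot|\bb)$ with probability at least $1/r-o(1)$. Under $V(\cdot|\bb)^{\otimes t}$ this probability tends to zero.
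\end{proof}

\section{Proof of Lemma~\ref{lem:quad}}\label{app:quad}
We may assume $d>0$. Order the indices, and let $v_m\in[0,d]$ depend only on the variables $\chi_{m'}$ with $m'<m$. Since $e^u-1\le2u$ on $[0,1]$, the conditional mean of $e^{\chi_mv_m/d}$ given those variables is at most $e^{2\rho v_m/d}$. Thus $\E\exp\big(\sum_m(\chi_m-2\rho)v_m/d\big)\le1$. Except with probability $e^{-\tau}$, it follows that
\begin{equation}\label{eq:mart}
\sum_m\chi_mv_m\le2\rho\sum_mv_m+d\tau .
\end{equation}
Put $B=A+A^{\mathsf T}$, and define
\[
d_m=\sum_{m'}B(m,m'),\qquad u_m=\sum_{m'<m}B(m,m')\chi_{m'}.
\]
Both lie in $[0,d]$. Also $\sum_md_m\le2\sigma$ and $\sum_mu_m\le\sum_md_m\chi_m$. The quadratic form in the lemma equals $\sum_m\chi_mu_m$. Applying \eqref{eq:mart} to $u_m$ and to $d_m$ bounds it by $2\rho(4\rho\sigma+d\tau)+d\tau\le8\rho^2\sigma+3d\tau$, except with probability $2e^{-\tau}$.\qed

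\section{Proof of Lemma~\ref{lem:guess}}\label{app:guess}
\emph{(a)} The more capable order and Fano's inequality give $H(\X|\Z)\le H(\X|\Y)\le1+\epsilon n\log|\cX|$. Jensen's inequality gives $g_U(P)\ge2^{-H(\X|\Z)}$.

\emph{(b)} The less noisy order implies $\chi^2(P'U\|PU)\ge\chi^2(P'V\|PV)$ for all input laws $P',P$~\cite[Thm.~1]{MP}. Define
\[
\Gamma_U=\E\sum_\x P(\x|\Z)^2=\sum_{\x:P(\x)>0}P(\x)^2\big(1+\chi^2(U(\cdot|\x)\|PU)\big),
\]
and define $\Gamma_V$ likewise. Then $g_U(P)\ge\Gamma_U\ge\Gamma_V\ge g_V(P)^2$.

\emph{(c)} We use natural logarithms. Put $\alpha=K/(K-1)$, and consider the functional underlying Arimoto's conditional entropy~\cite{Arimoto}:
\[
F_V(P)=\sum_\y\Big(\sum_\x P(\x)^\alpha V(\y|\x)^\alpha\Big)^{1/\alpha}.
\]
We first show that $F_V\le F_U$ for one letter. Apply the identity $\ln\sum_ia_i=\max_q\sum_iq_i\ln(a_i/q_i)$ to both sums. This gives
\begin{equation}\label{eq:var}
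K\ln F_V(P)=\max_{Q,\tilde V}\big[I(Q,\tilde V)-KD(\tilde V\|V|Q)-H(Q)-KD(Q\|P)\big].
\end{equation}
Fix $Q$ and $\tilde V$, and write $V_x=V(\cdot|x)$. Put $L(x,y)=\ln(V_x(y)/QV(y))$, so that $|L(x,y)|\le\|V_x-QV\|_1/v$. Two applications of Pinsker's inequality yield
\[
\sum_y(\tilde V_x(y)-V_x(y))L(x,y)
\le\frac2v\sqrt{D(\tilde V_x\|V_x)\,D(V_x\|QV)}
\le\delta D(V_x\|QV)+\frac{D(\tilde V_x\|V_x)}{\delta v^2}.
\]
Consequently,
\begin{align*}
I(Q,\tilde V)&\le\sum_xQ(x)D(\tilde V_x\|QV)
=D(\tilde V\|V|Q)+\sum_{x,y}Q(x)\tilde V_x(y)L(x,y)\\
&\le(1+\delta)I(Q,V)+KD(\tilde V\|V|Q).
\end{align*}
The bracket in \eqref{eq:var} is thus at most $I(Q,U)-H(Q)-KD(Q\|P)$. This is at most $K\ln F_U(P)$, by the same formula for $U$ with $\tilde U=U$.

By homogeneity, $F_V\le F_U$ holds for all nonnegative weights on $\cX$. For $n$ letters, replace $V$ by $U$ one coordinate at a time. When coordinate $i$ is replaced, fix the outputs in the other coordinates and let $\Lambda(\x)$ be their likelihood. Apply the one-letter inequality to the weights
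\[
p(a)=\Big(\sum_{\x:x_i=a}P(\x)^\alpha\Lambda(\x)^\alpha\Big)^{1/\alpha},
\]
and sum over the fixed outputs. This proves $F_V(P)\le F_U(P)$ for every $n$.

Finally, $\|a\|_\infty\le\|a\|_\alpha\le\|a\|_1^{1/\alpha}\|a\|_\infty^{1/K}$. With H\"older's inequality, we obtain
$g_V(P)\le F_V(P)\le F_U(P)\le g_U(P)^{1/K}$.\qed

\end{document}
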